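\documentclass[preprint,pre,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Exact regimes in the phase diagram of the bailout embedding map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bailout embedding, Lyapunov exponents, Preferential concentration}

\begin{abstract}
We study the bailout embedding of the standard map, a four dimensional model
of inertial particles in an incompressible flow. Its phase diagram has so far
been known from simulations. We derive an explicit threshold
$K_*(\alpha,\gamma)$ for the nonlinearity $K$, positive for every mass ratio
$\alpha\ne1$ and every dissipation $\gamma>0$. Below it, every aerosol orbit
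has four negative Lyapunov exponents, and every bubble orbit has two positive
and two negative ones. The threshold is optimal in an explicit region around
neutral buoyancy. For almost all aerosol parameters below it, finitely many
periodic orbits capture all the particles, provided the origin is interior to
the periodic cell. For bubbles below a second explicit threshold, the particle
concentration stays bounded for all time, except possibly at countably many
$\alpha$. At $K=2$ the bubble results hold for
$\alpha>1+(\sqrt2e^{\gamma}-\sqrt{e^{2\gamma}-1})^2$, which is about $39\%$ of
the bubble side of the published diagram. We also find the boundaries of an
aerosol tongue and a bubble tongue in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A small particle whose density differs from that of the surrounding fluid does
not follow the fluid trajectories. A cloud of such particles can therefore
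collapse into clusters even when the flow is incompressible. Whether it does so
matters for the spread of pollutants, the patchiness of plankton and the rates
of reactions in flows.

The motion of the particles obeys the Maxey--Riley equation \cite{mr}. Motter,
Lai and Grebogi \cite{mlg}, building on the bailout embeddings of
Ref.~\cite{cmp}, introduced a map analog with a mass ratio parameter $\alpha$
and a dissipation parameter $\gamma$. Gupte and Thyagu \cite{tg07,gt} took the
standard map with nonlinearity $K=2$ as the base flow and computed the phase
diagram in the $\alpha$--$\gamma$ plane. In Ref.~\cite{gt}, zero, one and two
positive Lyapunov exponents are associated with periodic orbits, chaotic
structures and mixing respectively, and all three regimes are found for both
aerosols ($\alpha<1$) and bubbles ($\alpha>1$). Later work examined crises and
unstable dimension variability \cite{udv}, transport \cite{tg09}, and a three
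dimensional base flow \cite{dg}. These diagrams rest on finitely many orbits
followed for a finite time. They give no formulas for the regimes, and cannot
exclude small basins, narrow periodic windows or slow clustering. To our
knowledge no part of the diagram has been proved for all initial conditions.

There are two obstacles. First, the base map is not uniformly hyperbolic. Even
its positive metric entropy has been announced only recently, and for large $K$
\cite{entropy}. We show that inertia removes this obstacle in an explicit range
of parameters. Second, the embedding map is discontinuous at the boundary of the
periodic cell. For discontinuous maps, the signs of the exponents do not decide
the fate of a cloud. A piecewise contraction can have positive entropy
\cite{cgmu}. Asymptotic periodicity is known for generic piecewise contractions
\cite{jl}, and for almost every member of families that meet certain criteria,
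such as affine contractions on a freely varying partition \cite{gp}. Results on
piecewise hyperbolic maps \cite{bg} assume a bound on the number of pieces that
meet at a point. The embedding map has only three parameters and its partition
cannot be varied separately, so this bound has to be proved. Our main new tool,
Lemma~\ref{rigid}, obtains it from the analytic dependence on the parameters.

In Sec.~II we set up the map and its tangent dynamics. In Sec.~III we state our
results on the phase diagram and then prove them, treating in turn the Lyapunov
exponents, the periodic tongues, the cell boundary, the aerosols and the
bubbles. Sec.~IV summarizes the results and what remains open.

\section{The Embedding Equation}

The model starts from the simplified equation of motion
\begin{equation}
\frac{d{\bf v}}{dt}-\alpha\frac{d{\bf u}}{dt}=-\gamma({\bf v}-{\bf u}),
\label{flow}
\end{equation}
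where ${\bf v}$ and ${\bf u}$ are the particle and fluid velocities, and
$\alpha=3\rho_f/(\rho_f+2\rho_p)$ in terms of the fluid and particle densities.
Throughout we write
\begin{equation}
b=e^{-\gamma},\qquad a=\alpha b,\qquad c=a-b,
\end{equation}
so that $c<0$ for aerosols and $c>0$ for bubbles. The map analog of
Eqn.~(\ref{flow}) studied in Ref.~\cite{gt} acts on the state $X=(\bx,\bd)$,
made of the position $\bx=(x,y)$ and the detachment $\bd$:
\begin{equation}
\begin{split}
\bx_{n+1}&={\bf M}(\bx_n)+\bd_n-\bk_n,\qquad
\bd_{n+1}=b\,\bd_n+c\,\bx_{n+1},\\
{\bf M}(x,y)&=\Big(x+\frac{K}{2\pi}\sin2\pi y,\;x+y+\frac{K}{2\pi}\sin2\pi y\Big).
\end{split}
\label{map}
\end{equation}
The integer vector $\bk_n=(k^x_n,k^y_n)$ returns the particle to the periodic
cell. We call the sequence $\bk=(\bk_n)$ the itinerary.

Since $\bx_{n+1}$ enters the equation for $\bd_{n+1}$, the map depends on how
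the reduction is done, and we treat the usual choices together. Each component
of $\bk_n$ equals $\kappa(u)$, where $u$ is the corresponding component of
${\bf M}(\bx_n)+\bd_n$. Here $\kappa$ is a nondecreasing integer valued
function with $\kappa(0)=0$ and $|u-\kappa(u)|\le1$. At a jump, $\kappa$ equals
one of its one-sided limits, and the other limit would give a reduced
coordinate in a finite set $\mathcal E$ with $0\notin\mathcal E$. This covers
reduction into $[0,1)$, $[-\frac12,\frac12)$ or $[-1,1)$, where $\mathcal E$
consists of the right endpoint. It also covers the signed remainder, where
$\mathcal E=\{\pm1\}$.

An {\it extended orbit} is a solution of Eqn.~(\ref{map}) in which either
one-sided limit of $\kappa$ may be used at a jump. Limits of extended orbits are
extended orbits. A use of the limit that differs from $\kappa(u)$ is an
{\it exceptional choice}; it puts a coordinate of the next position in
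$\mathcal E$. For any $D>|c|/(1-b)$, the compact set
$\mathcal R=[-1,1]^2\times[-D,D]^2$ absorbs all extended orbits and is forward
invariant. Only finitely many values of $\bk_n$ occur in $\mathcal R$.

A tangent vector $(\xi,\eta)$ evolves by
\begin{equation}
\xi_{n+1}=A_n\xi_n+\eta_n,\qquad \eta_{n+1}=b\,\eta_n+c\,\xi_{n+1},\qquad
A_n=\begin{pmatrix}1&V_n\\1&1+V_n\end{pmatrix},
\label{tangent}
\end{equation}
with $V_n=K\cos2\pi y_n$. The $4\times4$ matrix $J_n$ of this step has
determinant $b^2$. The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_4$ are
the growth rates of the singular values of $J_{n-1}\cdots J_0$. If the limits do
not exist, our bounds hold for both the upper and the lower limits. By the mean
value theorem, the difference of two solutions of Eqn.~(\ref{map}) with the same
itinerary also obeys Eqn.~(\ref{tangent}), with some $|V_n|\le|K|$.

\section{The Phase Diagram}

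The regimes are described by one rational function,
\begin{equation}
\mu(z)=z-\frac{cz}{z-b}=\frac{z(z-a)}{z-b}=1+\frac{P(z)}{z-b},\qquad
P(z)=z^2-(1+a)z+b .
\end{equation}
The first threshold is
\begin{equation}
K_*=\min_{|z|=1}\frac{|\mu(z)-1|^2}{|\mu(z)|}
=\min_{0\le s\le4}\frac{c^2+\Lambda s+bs^2}{\sqrt{[(1-a)^2+as]\,[(1-b)^2+bs]}},
\label{kstar}
\end{equation}
where $s=|z-1|^2$ and $\Lambda=(1-b)^2+c(1+b)$. It is positive for
$\alpha\ne1$. For bubbles we also put
\begin{equation}
m=\min_{|z|=1}{\rm Re}\,[1-\mu(z)],\qquad
K_0=\inf_{{\rm Re}\,\zeta\le1-m}\frac{|\zeta-1|^2}{|\zeta|}
=\begin{cases}2\sqrt{2m-1},&|m-2|\le\sqrt2,\\ m^2/|1-m|,&\text{otherwise.}\end{cases}
\label{kzero}
\end{equation}
The last equality follows from the maximum principle and the relation
$|\zeta|^2=|\zeta-1|^2+1-2m$ on the line ${\rm Re}\,\zeta=1-m$. Since
${\rm Re}[z/(z-b)]>0$ on the unit circle, $m$ is positive and increases without
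bound with $\alpha$. The same is true of $K_0$, and clearly $K_0\le K_*$.

\begin{theorem}\label{main}
Let $\gamma>0$, $K\ge0$, and $0\le\alpha\ne1$.

{\rm(a)} If $K<K_*$, there is $\lambda>0$ such that every orbit has
$\lambda_1\le-\lambda$ when $\alpha<1$, and every orbit has
$\lambda_2\ge\lambda$ and $\lambda_3\le-\lambda$ when $\alpha>1$.

{\rm(b)} Suppose that $a<1$ and $2\Lambda\ge c^2[a/(1-a)^2+b/(1-b)^2]$, as is
the case for all $\alpha$ close enough to $1$. Then $K_*$ equals
\begin{equation}
K_1=\frac{c^2}{(1-a)(1-b)}=\frac{(\alpha-1)^2}{(e^\gamma-\alpha)(e^\gamma-1)},
\end{equation}
and the conclusion of {\rm(a)} holds if and only if $K<K_1$.

{\rm(c)} Suppose that $0$ is not a jump of $\kappa$. For almost every
$(\alpha,\gamma,K)$ with $\alpha<1$ and $K<K_*$, there are finitely many
attracting periodic orbits, and every orbit converges to one of them.

{\rm(d)} Fix $K$ and $\gamma$. For all but countably many $\alpha>1$ with
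$K<K_0$, the following holds. If particles are released with a common detachment
$\bd_0$ and a bounded position density $\rho_0$ in the cell, then their position
density at time $n$ satisfies
\begin{equation}
\rho_n(\bx)\le C\sup\rho_0\qquad\text{for all }n\text{ and almost all }\bx .
\label{bound}
\end{equation}
The constant $C$ is independent of $\rho_0$, and uniform for bounded $\bd_0$.
\end{theorem}

Among the reductions listed in Sec.~II, the hypothesis of (c) excludes only
$[0,1)$. Eqn.~(\ref{bound}) rules out clustering on points, curves or fractals of
zero area. Any set of boxes that holds half of the particles has an area bounded
below, however fine the mesh and however late the time.

For $K=2$ the condition $K<K_0$ reads $m>1$. With $d=|z-b|^2$ we have, on the
unit circle,
\begin{equation}
{\rm Re}\,[1-\mu(z)]=\frac{d-(1-b)^2}{2b}+\frac c2+\frac{c(1-b^2)}{2d}
\ \ge\ 1+\frac{(\sqrt{bc}+\sqrt{1-b^2})^2-2}{2b},
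\end{equation}
by minimizing over $d>0$. Hence parts (a) and (d) apply at $K=2$ whenever
\begin{equation}
\alpha>1+\Big(\sqrt2\,e^{\gamma}-\sqrt{e^{2\gamma}-1}\Big)^2 .
\label{region}
\end{equation}
The right side has its minimum, $2$, at $\gamma=\frac12\ln2$. The bubble side of
the numerical diagram is the rectangle $1<\alpha<3$, $0<\gamma<1$ \cite{tg09},
of area $2$. The part of it that satisfies Eqn.~(\ref{region}) has area
\[
3-\tfrac32(e^2-1)+\sqrt2\,\big[e\sqrt{e^2-1}-{\rm arccosh}\,e\big]\approx0.79 .
\]
It contains the points $(\alpha,\gamma)=(2.8,0.4)$ and $(2.8,0.1)$, which are
the examples of mixing in Ref.~\cite{tg09}. By (a), there is no periodic window
and no unstable dimension variability anywhere in this region.

In the proofs, $C$ denotes constants that may change from line to line.

\subsection{The Lyapunov exponents}

It will be useful to admit unphysical values of the parameter $\tau=(a,b,K)$.
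With $K_*$ given by the first expression in Eqn.~(\ref{kstar}), let
\[
U_-=\{|b|<1,\ -2-b<a<b,\ |K|<K_*\},\qquad U_+=\{0<b<1,\ a>b,\ |K|<K_*\}.
\]
We have $P(0)=b$, $P(1)=b-a$ and $P(-1)=2+a+b$. So in the range of $(a,b)$ that
defines $U_-$, both roots of $P$ are inside the unit circle. In the range that
defines $U_+$, one is inside and one is outside. Thus $K_*$ is positive and
continuous there, and both sets are open and connected.

We use the following standard fact \cite{cl}. Let $J_n$, $n\in\mathbb Z$, be a
bounded sequence of matrices for which the operator
$(\mathcal Lv)_n=v_{n+1}-J_nv_n$ is invertible on $\ell^2$. Then
$\|(\mathcal L^{-1})_{nj}\|\le C\theta^{|n-j|}$ with $\theta<1$, and there is an
exponential dichotomy. This is an invariant splitting $E^s_n\oplus E^u_n$ with
bounded projections, such that $j$ steps contract $E^s$ forward in time, and
$E^u$ backward in time, by $C\theta^j$. The projection on $E^s_n$ is
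$(\mathcal L^{-1})_{n,n-1}$. The constants depend only on bounds for $\|J_n\|$
and $\|\mathcal L^{-1}\|$.

The next lemma is a small gain argument, as in the circle criterion of control
theory and its extension to unstable systems \cite{mfs}.

\begin{lemma}\label{dich}
For $\tau\in U_\pm$ and any sequence $|V_n|\le|K|$, the operator $\mathcal L$ of
Eqn.~(\ref{tangent}) is invertible. The bound on its inverse is independent of
the sequence and locally uniform in $\tau$. The dimension of $E^u$ is $0$ in
$U_-$ and $2$ in $U_+$.
\end{lemma}

\pf Let $(S\xi)_n=\xi_{n+1}$. Since $1-bS^{-1}$ is invertible, we can eliminate
$\eta$. It remains to solve $(T-A)\xi=g$, where $A$ is multiplication by $A_n$
and
\begin{equation}
(T\xi)_n=\xi_{n+1}-c\sum_{j\le n}b^{n-j}\xi_j,\qquad\text{that is, }T=\mu(S).
\end{equation}
With $\xi=(p,q)$ the equations are $(T-1)p=Vq+g_1$ and $(T-1)q=p+Vq+g_2$. The
operator $R=(T-1)^{-1}$ is bounded because $P$ has no root on the unit circle.
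Eliminating $p$ gives
\begin{equation}
q=TR^2\,Vq+R^2g_1+Rg_2 .
\label{gain}
\end{equation}
By Fourier transformation $\|TR^2\|=1/K_*$, so Eqn.~(\ref{gain}) is solved
uniquely by a Neumann series.

Now scale the $V_n$ continuously to zero. The projection
$(\mathcal L^{-1})_{n,n-1}$ varies continuously, so its rank is constant. At
$V=0$ the characteristic polynomial of $J_n$ is $P(z)^2$, which gives the
dimensions. \epf

Part (a) of the theorem follows, on extending the sequence $V_n$ of an orbit by
zero to negative times.

The lemma also lets us label orbits by their itineraries. The left sides minus
the right sides of Eqn.~(\ref{map}) define an analytic map of the space of
bounded sequences $(X_n)$. Its derivative has a uniformly bounded inverse, by the
decay of $(\mathcal L^{-1})_{nj}$. By Hadamard's global inverse function theorem
it is a diffeomorphism. So for every bounded two-sided integer sequence $\bk$,
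whether or not it agrees with $\kappa$, there is exactly one bounded solution
$X_n(\bk,\tau)$. It is analytic in $\tau\in U_\pm$. Subtracting the equations
for two sequences gives
\begin{equation}
|X_0(\bk,\tau)-X_0(\bk',\tau)|\le C\sum_j\theta^{|j|}\,|\bk_j-\bk'_j| ,
\label{holder}
\end{equation}
where in $U_-$ only the terms $j<0$ occur. Let the $\bk_n$ range over a finite
alphabet. Repeated differentiation of Eqn.~(\ref{map}) bounds each
$\tau$-derivative of $X_n$, uniformly in $\bk$ and $n$ and locally uniformly in
$\tau$. Together with Eqn.~(\ref{holder}), this shows that all these derivatives
are continuous in $(\bk,\tau)$, for the product topology on sequences.

\subsection{The periodic tongues}

Let $a<1$. At a fixed point $V_n=V$ is constant, and $A_n$ has eigenvalues
$\ell$ and $1/\ell$ with $\ell+1/\ell=2+V$. The four multipliers are the roots of
$p_\ell$ and $p_{1/\ell}$, where
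\begin{equation}
p_\ell(z)=z^2-(\ell+a)z+b\ell,\qquad p_\ell(1)=(1-b)[\mu(1)-\ell].
\end{equation}
For $\ell>0$ we have $p_\ell(-1)>0$. So both roots are inside the unit circle
exactly when $\ell<\mu(1)$ and $b\ell<1$. If $\ell>\mu(1)$, one root lies in
$(0,1)$ and the other exceeds $1$.

We can now prove part (b). By the inequality of the arithmetic and geometric
means, the denominator in Eqn.~(\ref{kstar}) is at most
\[
(1-a)(1-b)\Big\{1+\frac s2\Big[\frac a{(1-a)^2}+\frac b{(1-b)^2}\Big]\Big\}.
\]
Under the hypothesis of (b) the minimum is therefore at $s=0$, and $K_*=K_1$.
Note that $K_1=\mu(1)+1/\mu(1)-2$. The origin is a fixed point with $V=K$. At
$K=K_1$ it has the multiplier $1$. For $K>K_1$ we have $1/\ell<\mu(1)<\ell$, so
it has exactly one positive exponent. In both cases the conclusion of (a) fails,
which proves (b).

At $K=K_1$ two further fixed points leave the origin.

\begin{proposition}\label{tongue}
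Let $a<1$, $\alpha\ne1$ and $K_1<K\le4$. Define $\chi\in(0,\pi)$ by
$K\sin\chi=K_1\chi$, and put
\[
\bx^\pm=\pm\frac{\chi}{2\pi}\Big(-\frac{c}{1-a},\,1\Big),\qquad
\bd^\pm=\frac{c\,\bx^\pm}{1-b},\qquad V_H=-\frac{(1-b)^2(2+a+b)}{1-ab}.
\]
If $\kappa$ vanishes near the coordinates of $\bx^\pm$, these are fixed points.
All their exponents are negative if and only if
\begin{equation}
V_H<K\cos\chi<\frac{(1-b)^2}{b}\quad\text{(aerosols)},\qquad
K\cos\chi<V_H\quad\text{(bubbles)}.
\end{equation}
\end{proposition}

\pf Substitution shows that the points solve Eqn.~(\ref{map}) with $\bk_n=0$.
They have $V=K\cos\chi$, so $-4<V<K_1$. If $V\le0$, then $|\ell|=1$. The
Schur--Cohn condition for both roots of $p_\ell$ to be inside the unit circle is
$|(1-ab)\ell+c|<1-b^2$. On squaring, this becomes $c\,(V-V_H)<0$. If $V>0$, take
$\ell>1$. For bubbles $\mu(1)<1<\ell$, and the points are unstable. For aerosols
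$V<K_1$ gives $\ell<\mu(1)$, so the only condition is $b\ell<1$, that is,
$V<(1-b)^2/b$. \epf

For the three reductions that are symmetric about the origin, the condition on
$\kappa$ holds if $|c|\chi<\pi(1-a)$, which is automatic for aerosols. At $K=2$
the aerosol tongue is an open set containing the curve $K_1=4/\pi$, on which
$V=0$. The bubble tongue contains the periodic example
$(\alpha,\gamma)=(1.5,0.7)$ of Ref.~\cite{gt}, where the formulas give
$V\approx-1.60$ and $V_H\approx-1.30$. This proves the observation of
Ref.~\cite{gt} that both kinds of particles can be captured by periodic orbits.

For aerosols and $K>0$, the origin has four negative exponents only if $K$ is
below both $K_1\le b^2/(1-b)$ and $(1-b)^2/b$. This forces $K<\frac12$. So the
aerosol half of (a) is a statement about weak nonlinearity, and no version of it
can hold at $K=2$.

\subsection{Orbits on the cell boundary}

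Call $\tau\in U_\pm$ {\it regular} if no shift invariant probability measure on
sequences $\bk$ over a finite alphabet gives positive weight to the event that a
coordinate of $\bx_0(\bk,\tau)$ lies in $\mathcal E$. We write $\phi(\bk,\tau)$
for any of the finitely many functions obtained by subtracting an element of
$\mathcal E$ from a coordinate of $\bx_0(\bk,\tau)$. Fix the alphabet, $\phi$ and
$\beta>0$. The pairs $(\tau,\nu)$ with $\nu$ invariant and
$\nu\{\phi(\cdot,\tau)=0\}\ge\beta$ form a closed set, and the invariant measures
form a compact set. So the irregular parameters are a countable union of
relatively closed sets.

\begin{lemma}\label{rigid}
Suppose that an open segment or half-line $I\subset U_\pm$ contains uncountably
many irregular parameters. Then, for some $\phi$, an invariant probability over
a finite alphabet gives positive weight to the sequences $\bk$ with
$\phi(\bk,\cdot)\equiv0$ on $I$. In particular no point of $I$ is regular.
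\end{lemma}

\pf Let $t$ be a linear coordinate on $I$, and let $\sigma$ be the shift. For
some alphabet, $\phi$ and $\beta$, there is an uncountable closed set of $t$ that
admit an invariant $\nu_t$ with $\nu_t\{\phi(\cdot,t)=0\}\ge\beta$. Since the set
of pairs $(t,\nu_t)$ is closed, $\nu_t$ can be chosen measurably. Average over a
nonatomic probability on this set of $t$. We obtain a $\sigma$-invariant
probability $\nu$ on pairs $\omega=(\bk,t)$ with $\nu\{\phi=0\}>0$, which gives
weight zero to each single value of $t$. By analyticity it suffices to show that,
for each $r\ge0$, the set
\[
\mathcal B=\{\omega:\ \partial_t^r\phi=0,\ \partial_t^{r+1}\phi\ne0\}
\]
is null. Suppose that it is not.

We follow an orbit together with its parameter derivatives, a device used for
another purpose in Ref.~\cite{berger}. Let
$Z_n=(X_n,\partial_tX_n,\dots,\partial_t^rX_n)$ and $\Pi\omega=(Z_0,t)$.
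Differentiating Eqn.~(\ref{map}) gives analytic maps $G_{\bk_n}$ with
$(Z_{n+1},t)=G_{\bk_n}(Z_n,t)$. Their derivatives carry the bounded vectors
$e_n=(\partial_tZ_n,1)$ to one another. On vectors with $dt=0$ they act by
bounded block triangular matrices with diagonal blocks $J_n$. By
Lemma~\ref{dich} the corresponding operator is invertible, so these vectors have
an exponential dichotomy. In $U_-$ they are all stable. In $U_+$ the matrices are
invertible.

The condition $\partial_t^r\phi=0$ says that $\Pi\omega$ lies in a fixed
hyperplane $\{\psi=0\}$, where $\psi$ is a coordinate of $Z$ minus a constant.
Moreover $d\psi(e_n)=\partial_t^{r+1}\phi(\sigma^n\omega)$. Among the connected
embedded analytic submanifolds $N$ of this hyperplane for which
$\mathcal B'=\mathcal B\cap\Pi^{-1}N$ has positive measure, choose one of least
dimension. It has the following property.

\begin{quote}
$(*)$ Let $g$ be analytic on an open subset of $N$. For almost every
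$\omega\in\mathcal B'$ with $g(\Pi\omega)=0$, the function $g$ vanishes
identically near $\Pi\omega$.
\end{quote}

Indeed, at any other zero of $g$, some partial derivative of $g$ of order
$\ge0$ in a chart vanishes and has nonzero gradient. Such zeros lie on countably
many submanifolds of lower dimension, which are null by the choice of $N$.

Apply $(*)$ to the local equations of $N$ composed with finite products of the
maps $G$. There are countably many such functions. So, for almost every
$\omega\in\mathcal B'$, the tangent space of $N$ at $\Pi\omega$ is carried into
the tangent space at $\Pi\sigma^n\omega$ whenever $n>0$ and
$\sigma^n\omega\in\mathcal B'$. Next, $t$ is not constant on $N$, since single
values of $t$ are null. Applying $(*)$ to its first derivatives in charts shows
that $dt\ne0$ on the tangent space at $\Pi\omega$, for almost every
$\omega\in\mathcal B'$. By Poincar\'e recurrence we can choose an $\omega$ with
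both properties, and times $n_j\to\infty$, such that
\begin{equation}
\sigma^{n_j}\omega\in\mathcal B',\qquad \Pi\sigma^{n_j}\omega\to\Pi\omega,\qquad
d\psi(e_{n_j})\to d\psi(e_0)\ne0 .
\label{return}
\end{equation}

Let $H$ be the tangent space of $N$ at $\Pi\omega$. We claim that $e_0+v\in H$
for some $v\in E^s_0$. In $U_-$, any vector of $H$ with $dt=1$ has this form. In
$U_+$, choose vectors tangent to $N$ at $\Pi\sigma^{n_j}\omega$, with $dt=1$ and
bounded for large $j$. Each is the sum of $e_{n_j}$, a stable vector and a
bounded unstable vector. Carrying it back to time $0$ gives an element of $H$ of
the form $e_0+v_j+O(\theta^{n_j})$ with $v_j\in E^s_0$. Since the subspace
$H+E^s_0$ is closed, it contains $e_0$, which is the claim.

Now carry $e_0+v$ forward to time $n_j$. The result is $e_{n_j}+O(\theta^{n_j})$.
It is tangent to $N$, so $d\psi$ annihilates it. Hence $d\psi(e_{n_j})\to0$,
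contrary to Eqn.~(\ref{return}). \epf

The lemma allows regularity to be tested at parameters where the map is simple.

\begin{lemma}\label{typical}
{\rm(i)} For fixed $K$ and $\gamma$, all but countably many $\alpha>1$ with
$K<K_0$ are regular. {\rm(ii)} Almost every point of $U_-$ is regular.
{\rm(iii)} If $\phi(\bk,\cdot)\equiv0$ on $U_-$, then $\bk_n=0$ for all
sufficiently negative $n$.
\end{lemma}

\pf (i) These $\alpha$ form a half-line in $U_+$. In the supremum norm,
Eqn.~(\ref{map}) gives $\|\bd\|\le3\|\bx\|+K+\|\bk\|$ and $c\|\bx\|\le2\|\bd\|$.
So $\bx_0(\bk,\tau)\to0$ as $\alpha\to\infty$. Since $0\notin\mathcal E$, no
$\phi(\bk,\cdot)$ vanishes on the whole half-line, and Lemma~\ref{rigid} applies.

(ii) Consider the segment $b=K=0$, $|u|<1$ in $U_-$, where $u=1+a$. On it
$x_{n+1}=ux_n-k^x_n$ and $y_{n+1}=uy_n+x_n-k^y_n$, so that
\begin{equation}
x_0=-\sum_{j\ge0}u^jk^x_{-1-j},\qquad
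y_0=-\sum_{j\ge0}u^j\big[(j+1)k^x_{-2-j}+k^y_{-1-j}\big].
\end{equation}
If $x_0$ is independent of $u$, then $k^x_n=0$ for $n\le-2$. If $y_0$ is
independent of $u$, then, since $\bk$ is bounded, both $k^x_n$ and $k^y_n$ vanish
in the distant past. For an invariant measure, a component that vanishes in the
distant past almost surely vanishes at all times. In either case the constant
coordinate is then $0$, which is not in $\mathcal E$. By Lemma~\ref{rigid} the
segment contains regular points.

If an open ball in $U_-$ contains a regular point, Lemma~\ref{rigid} applied to
the chords through that point shows that almost every point of the ball is
regular. Chains of overlapping balls extend this to the connected set $U_-$.

(iii) The case of $y_0$ was settled above. If $x_0$ is constant on $U_-$, then
$k^x_n=0$ for $n\le-2$, and on the same segment
\[
0=\partial_Kx_0=\frac1{2\pi}\sum_{j\ge0}u^j\sin2\pi y_{-1-j}
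=-\frac1{2\pi}\sum_{j\ge0}u^j\sin\Big(2\pi\sum_{i\ge1}u^ik^y_{-2-j-i}\Big).
\]
Suppose there is a least $r\ge1$ with $k^y_{-2-r}\ne0$. Then the right side is
$-r\,k^y_{-2-r}\,u^r+O(u^{r+1})$, a contradiction. \epf

At a regular parameter, a small set is cut into few pieces.

\begin{lemma}\label{few}
Let $\tau_0$ be regular, with $0<b<1$, and let $h>0$. For every sufficiently
large $L$ there are $\epsilon_0>0$ and a neighborhood $W$ of $\tau_0$ with the
following property. The extended orbits that start in a given subset of
$\mathcal R$ of diameter at most $\epsilon_0$, for all $\tau\in W$ together, have
at most $e^{hL}$ itineraries of length $L$.
\end{lemma}

\pf At $\tau_0$, the largest number of exceptional choices in an extended orbit
of length $L$ in $\mathcal R$ is $o(L)$. Otherwise, a limit of time averages
would give an invariant probability on the compact space of extended orbits for
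which a coordinate lies in $\mathcal E$ with positive probability. Extend this
measure to two-sided orbits. These are bounded, so they equal $X(\bk,\tau_0)$,
which contradicts regularity.

An extended orbit from a given point is determined by the times and coordinates
of its exceptional choices. So each point has at most
$\sum_{i\le o(L)}\binom{2L}{i}\le e^{hL}$ itineraries of length $L$. For each of
the finitely many words of length $L$, the pairs $(X,\tau)$ from which an
extended orbit follows the word form a closed set. Hence each $(X,\tau_0)$ has a
neighborhood in which no additional words occur. Compactness of $\mathcal R$
gives $\epsilon_0$ and $W$. \epf

\subsection{The aerosol regime}

We prove part (c). The strategy, which is to compare the number of itineraries
with the measure of the parameters that each can spoil, is that of Gaiv\~ao and
Pires \cite{gp}. Lemmas~\ref{typical} and \ref{few} supply the two estimates.

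Call $(\bk,\tau)$ a {\it contact} if $X(\bk,\tau)$ is a two-sided extended orbit
and $\phi(\bk,\tau)=0$. Fix $\phi$ and a regular aerosol parameter $\tau_0$. The
contacts with $\tau$ near $\tau_0$ use a finite alphabet and form a closed set.

If $(\bk,\tau_0)$ is a contact, then $\phi(\bk,\cdot)\not\equiv0$ on $U_-$.
Otherwise, by Lemma~\ref{typical}(iii) and Eqn.~(\ref{holder}), the orbit would
be at the origin in the distant past. Since $0$ is not a jump of $\kappa$, it
would stay there and never reach $\mathcal E$. So some directional derivative of
$\phi(\bk,\cdot)$, of some order $\ge1$, is nonzero at $\tau_0$. It stays bounded
away from zero near $(\bk,\tau_0)$.

We recall the sublevel estimate \cite{ccw}: if $|g^{(r)}|\ge\beta$ on an
interval, the set $\{|g|\le s\}$ has length at most $C_r(s/\beta)^{1/r}$. Cover
the contacts at $\tau_0$ by finitely many of the above neighborhoods, and apply
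this estimate along parallel lines. We obtain a ball $W$ around $\tau_0$ and
constants $C$, $r$ such that
\begin{equation}
{\rm vol}\,\{\tau\in W:\ |\phi(\bk,\tau)|\le s\}\le Cs^{1/r}
\label{sublevel}
\end{equation}
for every $\bk$ that forms a contact with some parameter in $W$. This remains
true when $W$ is shrunk.

Choose $h$ with $e^h\theta^{1/r}<1$. Choose $L$ in Lemma~\ref{few} so large that
$L$ steps with a fixed word halve all distances; Lemma~\ref{dich} allows this.
Shrink $W$ so that Lemma~\ref{few} applies, and so that changing the parameter
within $W$ moves the image of a point of $\mathcal R$ under such a word by at
most $\epsilon_0/2$. Then, for all parameters in $W$ together, a set of diameter
$\epsilon_0$ produces in $L$ steps at most $e^{hL}$ words, each of which leads to
a set of diameter at most $\epsilon_0$. By induction, at most $Ce^{hn}$ words of
length $n=jL$ occur in all.

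For each word that occurs as $(\bk_{-n},\dots,\bk_{-1})$ in a contact over $W$,
pick one such sequence $\bk$. By Eqn.~(\ref{holder}), any other contact
$(\bk',\tau)$ with that word has $|\phi(\bk,\tau)|\le C\theta^n$. By
Eqn.~(\ref{sublevel}), the parameters in $W$ that have a contact occupy a volume
of at most $Ce^{hn}\theta^{n/r}$, which tends to zero. Countably many such balls
cover the regular aerosol parameters. By Lemma~\ref{typical}(ii), almost every
aerosol parameter with $K<K_*$ therefore has no contact for any $\phi$.

Take such a parameter. There are $n_0$ and $\epsilon>0$ such that, on every orbit
that starts in $\mathcal R$, the coordinates of ${\bf M}(\bx_n)+\bd_n$ stay at
distance at least $\epsilon$ from the jumps of $\kappa$ for $n\ge n_0$. If not, a
limit of such orbits would be a two-sided extended orbit that hits a jump. Making
the exceptional choice there and continuing would give a contact.

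The rest is the usual argument for piecewise contractions \cite{cgmu}. By
Lemma~\ref{dich}, two states reached after time $n_0$ that are within
$\epsilon/C$ of each other have the same future itinerary, and their orbits
converge exponentially. By compactness every orbit contains two such states. So
its itinerary is eventually periodic, and it converges to a periodic orbit. This
orbit avoids the jumps and is attracting. Distinct periodic orbits are at least
$\epsilon/C$ apart, so there are finitely many. This proves (c).

\subsection{The bubble regime}

We prove part (d). Fix $\bd_0$ and an itinerary, and let $\bx_0$ range over the
whole plane. The states at time $n$ then form a two dimensional sheet. A fold of
the sheet over the position plane would be a caustic, where the density is
unbounded. The threshold $K_0$ excludes folds.

\begin{lemma}\label{sheet}
Let $\alpha>1$ and $K<K_0$. Each map $\bx_0\mapsto\bx_n$ is a diffeomorphism of
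the plane. Uniformly in $0\le j\le n$, the itinerary and $\bd_0$, and with some
$\theta<1$,
\begin{equation}
\Big\|\frac{\partial\bx_j}{\partial\bx_n}\Big\|\le C\theta^{n-j},\qquad
\Big\|\frac{\partial^2\bx_j}{\partial\bx_n^2}\Big\|\le C,\qquad
\Big\|\frac{\partial\bx_{n+1}}{\partial\bx_n}\Big\|\le C ,
\label{branch}
\end{equation}
and $\bd_n$ and $\ln|\det\partial\bx_j/\partial\bx_n|$ are Lipschitz functions of
$\bx_n$.
\end{lemma}

\pf Consider Eqn.~(\ref{tangent}) with $\eta_0=0$. The vector
$\xi=(\xi_1,\dots,\xi_{n-1})$ satisfies
\begin{equation}
(T_n-A)\xi=(0,\dots,0,-\xi_n),
\label{section}
\end{equation}
where $T_n$ is the compression of $T$ to the sites $1,\dots,n-1$. The inequality
${\rm Re}\,\langle Tv,v\rangle\le(1-m)\|v\|^2$ passes to $T_n$. Von Neumann's
inequality for a half-plane \cite{vn} states that for such an operator, and for a
rational function $g$ bounded on ${\rm Re}\,\zeta\le1-m$, the norm of $g(T_n)$ is
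at most the supremum of $|g|$ there. Thus
\[
\|(T_n-1)^{-1}\|\le1/m,\qquad \|T_n(T_n-1)^{-2}\|\le1/K_0 .
\]
Eqn.~(\ref{gain}) now shows that $(T_n-A)^{-1}$ is bounded uniformly in $n$.
Conjugation by the weights $\theta^j$ leaves $A$ unchanged and changes $T_n$ by
$O(1-\theta)$ in norm. So the bound persists for $\theta$ near $1$, and
$|\xi_j|\le C\theta^{n-j}|\xi_n|$. This includes $j=0$, since
$\xi_0=A_0^{-1}\xi_1$. Hence $\partial\bx_n/\partial\bx_0$ has a bounded inverse,
and Hadamard's theorem gives the diffeomorphism.

The second derivatives with respect to $\bx_n$ satisfy Eqn.~(\ref{section}) with
right side $D^2{\bf M}(\xi_j,\xi'_j)$, where $\xi$ and $\xi'$ are first
derivatives. This is bounded in $\ell^2$, which gives the second estimate for
$j\ge1$. The case $j=0$ follows by composing with ${\bf M}^{-1}$. Since
$\bd_n=b^n\bd_0+c\sum_{i=1}^nb^{n-i}\bx_i$, the first two derivatives of $\bd_n$
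with respect to $\bx_n$ are bounded. So
$\partial\bx_{i+1}/\partial\bx_i=A_i+\partial\bd_i/\partial\bx_i$ is bounded and
Lipschitz in $\bx_i$, and it has a bounded inverse. The logarithm of its absolute
determinant therefore has Lipschitz constant $C\theta^{n-i}$ as a function of
$\bx_n$. Summing over $j\le i<n$ finishes the proof. \epf

By Lemma~\ref{typical}(i) it suffices to prove Eqn.~(\ref{bound}) at a regular
parameter. Choose $D$ so large that the initial states lie in $\mathcal R$. For a
word $k$ of length $n$, let $\Omega_k$ be the set of positions at time $n$ of the
orbits that start in $[-1,1]^2\times\{\bd_0\}$ and have itinerary $k$. All sums
below run over nonempty $\Omega_k$. Let $w_k$ be the supremum over $[-2,2]^2$ of
$|\det\partial\bx_0/\partial\bx_n|$ for this word, and let $|\cdot|$ denote area.
A change of variables and Lemma~\ref{sheet} give
\begin{equation}
\rho_n\le\sup\rho_0\,\sum_kw_k,\qquad \sum_kw_k|\Omega_k|\le C .
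\label{weights}
\end{equation}
We must show that small pieces do not make $\sum_kw_k$ grow. For this we adapt
Saussol's method for piecewise expanding maps \cite{saussol} to our sheets, which
change with the itinerary. Write $[G]_\epsilon$ for the open
$\epsilon$-neighborhood of a set $G$, and put
\begin{equation}
Y_n=\sup_{0<\epsilon\le\epsilon_1}\frac1\epsilon\sum_kw_k\,\big|[\partial\Omega_k]_\epsilon\big| .
\end{equation}
Fix $h>0$ with $\theta e^h<1$ and a large $L$. The radius $\epsilon_1<1$ will
depend on $L$, but the constants $C$ will not.

Let $k'$ be a word of length $L$, and let $G_{k'}\subset\Omega_k$ be the image of
$\Omega_{kk'}$ under $\bx_{n+L}\mapsto\bx_n$. By Lemma~\ref{sheet},
\begin{equation}
w_{kk'}\,\big|[\partial\Omega_{kk'}]_\epsilon\big|\le
Cw_k\,\big|[\partial G_{k'}]_{\epsilon'}\big|,\qquad
\epsilon'=C\theta^L\epsilon\le\epsilon .
\label{pull}
\end{equation}
The set $G_{k'}$ is cut out of $\Omega_k$ by requiring each coordinate of
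$\bx_{n+1},\dots,\bx_{n+L}$ to lie in an interval. So its boundary is contained
in the union of $\partial\Omega_k$ and at most $4L$ curves $\Gamma$. Each curve is
the image of a straight line under some map $\bx_{n+i}\mapsto\bx_n$. By
Eqn.~(\ref{branch}) these maps have bounded second derivatives, and their inverses
have Lipschitz constant at most $C^L$. Hence, for $\epsilon_1$ small in terms of
$L$, the part of $\Gamma$ within $\epsilon_1$ of one of its points lies in an arc
of length $4\epsilon_1$.

Let $F$ be a bounded subset of $\Gamma$, and take a maximal
$\epsilon_1$-separated subset of $F$, with $\mathcal N$ points. Then
$|[F]_{\epsilon'}|\le12\mathcal N\epsilon_1\epsilon'$ and
$|[F]_{\epsilon_1}|\ge\mathcal N\pi\epsilon_1^2/4$. Therefore
\begin{equation}
\big|[\Gamma\cap\overline{G_{k'}}]_{\epsilon'}\big|\le
16\,\frac{\epsilon'}{\epsilon_1}\,\big|[G_{k'}]_{\epsilon_1}\big| .
\end{equation}

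Since $\bd_n$ is Lipschitz in $\bx_n$, Lemma~\ref{few} shows, for small
$\epsilon_1$, that no point lies in more than $e^{hL}$ of the sets
$[G_{k'}]_{\epsilon_1}$ belonging to a given $k$. These sets are contained in
$\Omega_k\cup[\partial\Omega_k]_{\epsilon_1}$. Adding the contributions of the old
boundary and the new curves gives
\begin{equation}
\sum_{k'}\big|[\partial G_{k'}]_{\epsilon'}\big|\le e^{hL}\Big\{
\big|[\partial\Omega_k]_{\epsilon'}\big|+64L\,\frac{\epsilon'}{\epsilon_1}
\Big(|\Omega_k|+\big|[\partial\Omega_k]_{\epsilon_1}\big|\Big)\Big\}.
\end{equation}
Multiply by $w_k$, sum over $k$, and use Eqns.~(\ref{weights}) and (\ref{pull}).
The result is
\begin{equation}
Y_{n+L}\le CL\,(\theta e^h)^L\,\big(Y_n+\epsilon_1^{-1}\big).
\end{equation}
Choose $L$ so that the prefactor is at most $\frac12$. Since $Y_0$ is finite,
$Y_n$ is bounded along the multiples of $L$. Each $\Omega_k$ is nonempty and
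bounded, so it has a boundary point and
$|[\partial\Omega_k]_{\epsilon_1}|\ge\pi\epsilon_1^2$. Thus
$\sum_kw_k\le Y_n/(\pi\epsilon_1)$. A single step multiplies $\sum_kw_k$ by at
most a constant, because the alphabet is finite. So the sum is bounded for all
$n$, and Eqn.~(\ref{weights}) gives Eqn.~(\ref{bound}). This completes the proof
of Theorem~\ref{main}.

\section{Conclusion}

We have established explicit parts of the phase diagram of the embedded standard
map by proof rather than simulation. Below the threshold $K_*$, the sign of
$\alpha-1$ fixes the signs of all four Lyapunov exponents on every orbit, and near
neutral buoyancy the threshold cannot be improved. For typical parameters these
signs do determine the fate of a cloud, despite the discontinuities. Aerosols
collapse onto finitely many periodic orbits, while for $K<K_0$ bubbles keep a
bounded concentration forever. At the value $K=2$ of the numerical studies, this
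gives the region of Eqn.~(\ref{region}), and Proposition~\ref{tongue} gives an
exact periodic tongue for each kind of particle.

The results do not give the whole diagram. Chaotic structures with exactly one
positive exponent can occur only for $K\ge K_*$, but we have not proved that they
occur. Eqn.~(\ref{bound}) excludes clusters but not voids, and it does not assert
mixing in the sense of ergodic theory. We do not know whether the exceptional
values of $\alpha$ allowed in part (d) exist.

The results also bear on the use of the map as a model. The term $c\,\bx_{n+1}$ in
Eqn.~(\ref{map}) depends on the position in the cell, and it acts even when
$K=0$. Below $K_*$ it dominates the nonlinearity of the base flow, so that no
periodic orbit attracts bubbles, although the islands of the base flow are
usually expected to trap them \cite{mlg}. Predictions for pollutants or plankton
drawn from this range of the map should therefore be checked against the flow
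equation itself.

\end{document}
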